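\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\ep}{\varepsilon}
\newcommand{\esc}[2]{\langle #1,#2\rangle}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{\bf An elementary solution to the\\ Bernstein problem in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the Fern\'andez--Mira
classification of the entire minimal graphs in the Heisenberg group $\Nil$ by
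holomorphic quadratic differentials. The completeness theorem of Cheng and Yau
and the uniqueness theorems of Wan and Au, on which the earlier proofs depend,
are replaced by one application of the second derivative test to an explicit
function on a compact set.
\end{abstract}

\section{Introduction}

Every constant mean curvature (CMC) surface in a homogeneous $3$-manifold with
$4$-dimensional isometry group carries a holomorphic quadratic differential,
found by Abresch and Rosenberg \cite{AbRo}. Fern\'andez and Mira \cite{FeMi2}
showed that this differential classifies the entire minimal graphs of the
Heisenberg space, and so solved the Bernstein problem there. The aim of this
paper is to prove their theorem by elementary means.

We take as \emph{Heisenberg space} $\Nil$ the manifold $\R^3$ with the metric
$$dx_1^2+dx_2^2+\theta^2,\qquad
\theta:=dx_3+\tfrac12(x_2\,dx_1-x_1\,dx_2).$$
An \emph{entire minimal graph} is a surface $x_3=\varphi(x_1,x_2)$ with zero
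mean curvature, where $\varphi$ is defined on all of $\R^2$. Affine functions
and $\varphi=x_1x_2/2$ are the first examples. The equation for $\varphi$ is
elliptic, so its $C^2$ solutions are smooth, and by uniformization the graph is
conformally the plane $\C$ or the unit disk $\D$. We write $\Hy^2$ for the
hyperbolic plane.

\begin{teo}[Fern\'andez--Mira]\label{th:main}
Let $\Sigma$ be $\C$ or $\D$, and let $Q\,dz^2$ be a holomorphic quadratic
differential on $\Sigma$, with $Q\not\equiv0$ in case $\Sigma=\C$. Then
$Q\,dz^2$ is the Abresch--Rosenberg differential of a $2$-parameter family
$X_e:\Sigma\to\Nil$, $e\in\Hy^2$, of conformally parametrized entire minimal
graphs, whose members are generically non-congruent. Every entire minimal graph
in $\Nil$ is congruent to a member of one of these families.
\end{teo}

The meaning of ``generically'' is made precise in Proposition \ref{pro:cong}:
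the exceptional differentials lie in an explicit finite-dimensional set.

The proof in \cite{FeMi2} travels from $\Nil$ to $\Hy^2\times\R$ by Daniel's
correspondence \cite{Dan}, and from there to the Lorentz--Minkowski space
$\Lo^3$ by the harmonic Gauss map of \cite{FeMi1}. Dorfmeister, Inoguchi and
Kobayashi \cite{DIK} gave a second proof with loop groups. The shortest proof
we know is Manzano's \cite{Man1}, which reaches $\Lo^3$ in one step through the
duality of Calabi and Lee \cite{Cal,Lee}. These three proofs differ in their
local part, and they import their global part from two sources. One is the
theorem of Cheng and Yau \cite{ChYa} that entire spacelike CMC graphs in $\Lo^3$
are complete. The other is the work of Wan and Au \cite{Wan,WaAu}, by which the
Gauss equation of these surfaces,
\begin{equation}\label{gauss}
4w_{z\bar z}=e^{2w}-|Q|^2e^{-2w},
\end{equation}
has exactly one solution such that $e^{2w}|dz|^2$ is complete. Li \cite{Li} has
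given a concise account of this uniqueness, by means of the Omori--Yau and
Cheng--Yau maximum principles for complete manifolds. The recent paper
\cite{Man2} also takes its global information from \cite{ChYa}.

We use none of these results. Our proof has three ingredients. The first is the
duality, with the identification of the two quadratic differentials. This is
known \cite{FeMi2,Lee,Man1}, and in a conformal parameter it takes only a few
lines. The second is the existence of a complete solution of \eqref{gauss},
which we prove by a shortened form of the sub- and supersolution argument of Wan
and Au. The third replaces all the rest:
\begin{quote}
\emph{the solution of \eqref{gauss} that comes from an entire graph is greater
than or equal to every other solution.}
\end{quote}
Uniqueness follows at once, with no need to know beforehand that the metric is
complete or that its curvature has a sign. We prove this comparison directly
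with the barrier $\sqrt{1+\ep^2}+\ep/u$, where $u$ is the angle function of the
graph. The method, locating the maximum of a quotient of conformal factors, is
that of Ahlfors' lemma \cite{Ahl}. Extrinsic cut-off functions are used in
\cite{ChYa}, and the logarithm of an affine function of the angle appears in
Chern's proof of the classical Bernstein theorem \cite{Che}. The barrier and the
resulting argument (Lemmas \ref{lem:barrier} and \ref{lem:key}) are new, as far
as we know. Apart from textbook geometry, we quote only the solvability of the
Dirichlet problem for a monotone semilinear equation on a disk, and interior
elliptic estimates.

In Section \ref{sec:setup} we set up the duality and construct the families
$X_e$. In Section \ref{sec:main} we prove the comparison and deduce Theorem
\ref{th:main}. Section \ref{sec:further} shows that the same comparison also
settles the Bernstein problem for $H=1/2$ graphs in $\Hy^2\times\R$.

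\section{Setup: duality and the canonical examples}\label{sec:setup}

Throughout, $\Sigma$ is $\C$ or $\D$, with coordinate $z=s+it$. Inner and cross
products are extended complex bilinearly.

\subsection*{Surfaces in $\Nil$}

The unit Killing field $\xi=\partial_{x_3}$ satisfies $\theta=\esc{\cdot}{\xi}$
and $\overline\nabla_Y\xi=\frac12Y\times\xi$. Let $X=(F,X_3):\Sigma\to\Nil$ be a
conformal immersion, with vertical projection $F=(F_1,F_2)$, metric
$\lambda|dz|^2$, unit normal $\eta=X_s\times X_t/\lambda$ and mean curvature
$H$. Put
$$u=\esc{\eta}{\xi},\qquad A=\esc{X_z}{\xi},\qquad
p=\esc{\overline\nabla_{\partial_z}X_z}{\eta}.$$
The Jacobian of $F$ is $\lambda u$. We call $X$ a \emph{local graph} if $u>0$.
Graphs will always be oriented in this way, so that $X$ is an entire graph
exactly when $F$ is an orientation-preserving diffeomorphism onto $\R^2$.

Let $X$ be a local graph. We have $\eta\times X_z=iX_z$,
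$X_z\times X_{\bar z}=\frac{i\lambda}{2}\eta$, and
$$\overline\nabla_{\partial_z}X_z=(\log\lambda)_zX_z+p\eta,\qquad
\overline\nabla_{\partial_{\bar z}}X_z=\tfrac{\lambda H}{2}\eta,\qquad
\overline\nabla_{\partial_z}\eta=-HX_z-\tfrac{2p}{\lambda}X_{\bar z}.$$
Writing out $|\xi|=1$ and differentiating $A$ and $u$, we get the usual
relations
\begin{equation}\label{nil}
\begin{aligned}
4|A|^2&=\lambda(1-u^2), & A_z&=(\log\lambda)_zA+pu,\\
A_{\bar z}&=\tfrac{\lambda u}{2}\left(H+\tfrac i2\right),\qquad &
u_z&=-\left(H-\tfrac i2\right)A-\tfrac{2p}{\lambda}\bar A.
\end{aligned}
\end{equation}
For $H=0$, the \emph{Abresch--Rosenberg differential}, normalized as in
\cite{FeMi2}, is $(ip+A^2)\,dz^2$.

\subsection*{Spacelike surfaces in $\Lo^3$}

Let $\Lo^3=(\R^3,dx_1^2+dx_2^2-dx_3^2)$ and $e_3=(0,0,1)$, and view $\Hy^2$ as
the set of future-pointing unit timelike vectors. Let $f=(F,h):\Sigma\to\Lo^3$
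be a conformal spacelike immersion such that $F$ preserves orientation. We write
$4e^{2w}|dz|^2$ for its metric, $N:\Sigma\to\Hy^2$ for its unit normal, and
$W\geq1$ for the third coordinate of $N$. Splitting $e_3$ into its tangent and
normal parts gives
\begin{equation}\label{hz}
|h_z|^2=e^{2w}(W^2-1).
\end{equation}
Hence the metric $|dF|^2=4e^{2w}|dz|^2+dh^2$ has eigenvalues
\begin{equation}\label{eigen}
4e^{2w}\quad\text{and}\quad 4e^{2w}W^2
\end{equation}
with respect to $|dz|^2$, and the Jacobian of $F$ is $4e^{2w}W$.

The vector $f_{z\bar z}$ is always normal. We call $f$ a \emph{CMC surface} if
$f_{z\bar z}=e^{2w}N$, that is, if its mean curvature is $1/2$. In terms of the
Hopf differential $Q\,dz^2=\esc{f_{zz}}{N}dz^2$, the structure equations are
then
\begin{equation}\label{struc}
f_{zz}=2w_zf_z-QN,\qquad f_{z\bar z}=e^{2w}N,\qquad
2N_z=f_z-Qe^{-2w}f_{\bar z}.
\end{equation}
Their integrability conditions are $Q_{\bar z}=0$ and \eqref{gauss}. By Bonnet's
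theorem, every pair $(w,Q)$ satisfying these conditions comes from a CMC
surface, unique up to translations and the identity component $SO^+(2,1)$ of the
Lorentz group.

\subsection*{The duality}

\begin{lem}\label{lem:dual}
The relation $h_z=-iA$ defines a bijection, modulo vertical translations,
between minimal local graphs $X=(F,X_3)$ in $\Nil$ and CMC surfaces $f=(F,h)$ in
$\Lo^3$. For such a \emph{dual pair}, $4e^{2w}=\lambda u^2$, $W=1/u$ and
$Q=ip+A^2$.
\end{lem}

\begin{proof}
Let $X$ be a minimal local graph. By \eqref{nil}, $(-iA)_{\bar z}=\lambda u/4$
is real, so $-iA=h_z$ for a real function $h$. The map $f=(F,h)$ satisfies
$$\esc{f_z}{f_z}=\esc{X_z}{X_z}=0,\qquad
\esc{f_z}{f_{\bar z}}=\tfrac\lambda2-2|A|^2=\tfrac12\lambda u^2.$$
It is therefore conformal and spacelike, with $4e^{2w}=\lambda u^2$. Our two
expressions for the Jacobian of $F$ give $W=1/u$. Thus
$h_{z\bar z}=\lambda u/4=e^{2w}W$, and $f$ is a CMC surface. The third
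coordinate of the first equation in \eqref{struc} reads
$$-iA_z=-i\big((\log\lambda)_z+2u_z/u\big)A-Q/u,$$
and so, by \eqref{nil},
$$Q=ipu^2-2iAu_z=ipu^2+A^2+ip(1-u^2)=ip+A^2.$$

Conversely, let $f$ be a CMC surface and put $A=ih_z$. Then
$A_{\bar z}=ie^{2w}W$, so the form $\vartheta=A\,dz+\bar A\,d\bar z$ has
$d\vartheta=-4e^{2w}W\,ds\wedge dt=-dF_1\wedge dF_2$. Hence
$\vartheta-\frac12(F_2\,dF_1-F_1\,dF_2)=dX_3$ for some function $X_3$, which
means that $X=(F,X_3)$ satisfies $X^*\theta=\vartheta$. This local graph is
conformal because $\esc{X_z}{X_z}=\esc{f_z}{f_z}=0$, and it is minimal by
\eqref{nil} because $A_{\bar z}$ is purely imaginary.
\end{proof}

\begin{remark}\label{re:iso}
The isometry group of $\Nil$ is generated by the left translations, the
rotations about the $x_3$-axis and the map
$(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$. So each isometry $\Psi$ covers an
isometry $\Psi_0$ of $\R^2$, every $\Psi_0$ arises in this way, and
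$\Psi^*\theta=\pm\theta$ according as $\Psi_0$ preserves or reverses
orientation. The relation $h_z=-iA$ says that $dh=*X^*\theta$, and the Hodge
star also changes sign with the orientation. Therefore, moving a graph by $\Psi$
moves its dual by $\Psi_0\times\mathrm{id}$. It follows that two entire minimal
graphs are congruent if and only if their duals differ by an isometry of $\Lo^3$
whose linear part fixes $e_3$.
\end{remark}

\subsection*{The canonical examples}

We call a holomorphic $Q$ on $\Sigma$ \emph{admissible} unless $\Sigma=\C$ and
$Q\equiv0$. The next lemma is due to Wan and Au \cite{Wan,WaAu}, as is the idea
of using a complete metric on the exterior of a small disk; see also \cite{Li}.
In the proof we use the following classical fact \cite[Ch.~14, \S1]{Tay}: if $D$
is a disk and $G(z,w)$ is smooth on $\overline D\times\R$ and nondecreasing in
$w$, then $4w_{z\bar z}=G(z,w)$ has a solution in $C^\infty(\overline D)$ with
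any prescribed smooth boundary values.

\begin{lem}\label{lem:exist}
If $Q$ is admissible, then \eqref{gauss} has a solution $w_Q$ on $\Sigma$ such
that $e^{2w_Q}|dz|^2$ is complete. Otherwise it has no solution on $\Sigma$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{gauss} is strictly increasing in $w$. So a
subsolution minus a supersolution cannot have a positive interior maximum.

Let $B=\{|z-z_0|<r\}$ have closure in $\Sigma$, and put
$b=\log\frac{2r}{r^2-|z-z_0|^2}$. Then $4b_{z\bar z}=e^{2b}$, $b\geq\log(2/r)$,
and $b\to\infty$ at $\partial B$. Thus $b+c$ is a supersolution for some
constant $c$ depending only on $r$ and $\sup_B|Q|$, and we may take $c=0$ if
$Q\equiv0$. Consequently
\begin{equation}\label{upper}
w\leq b+c\ \text{ on $B$, for every solution $w$ defined on $\overline B$.}
\end{equation}
If $Q$ is not admissible, this gives $w(z_0)\leq\log(2/r)$ for all $r$, so there
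is no solution.

Let $Q$ be admissible. There is a complete smooth metric $e^{2\mu}|dz|^2$ on
$\Sigma$ with $4\mu_{z\bar z}=e^{2\mu}$ outside a compact set $K$ on which $Q$
has no zeros. On $\D$, take the Poincar\'e metric and $K=\emptyset$. On $\C$,
take a disk $K=\{|z-z_0|\leq2r\}$ free of zeros, define
$e^{-\mu}=|z-z_0|\log(|z-z_0|/r)$ outside $K$, and extend $\mu$ smoothly. For a
large constant $k>0$, the function $\mu-k$ is a subsolution of \eqref{gauss}.
This is clear outside $K$, while on $K$ the right-hand side of \eqref{gauss},
evaluated at $\mu-k$, tends uniformly to $-\infty$ as $k\to\infty$.

Now exhaust $\Sigma$ by relatively compact disks $D_n$, and solve \eqref{gauss}
on $D_n$ with boundary values $\mu-k$. The solutions $w_n$ satisfy
$w_n\geq\mu-k$, and by \eqref{upper} they are locally uniformly bounded above.
By interior elliptic estimates, a subsequence converges smoothly on compact sets
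to a solution $w_Q\geq\mu-k$, and its metric is complete.
\end{proof}

For each admissible $Q$, fix such a solution and a CMC surface $f_Q$ with data
$(w_Q,Q)$. For each $e\in\Hy^2$, choose $L_e\in SO^+(2,1)$ with $L_ee=e_3$.

\begin{defi}
The \emph{canonical examples} of $Q$ are the minimal local graphs
$X_e:\Sigma\to\Nil$ dual to the CMC surfaces $L_ef_Q$, for $e\in\Hy^2$.
\end{defi}

By Remark \ref{re:iso}, another choice of $L_e$ gives a congruent surface. By
Lemma \ref{lem:dual}, the Abresch--Rosenberg differential of $X_e$ is $Q\,dz^2$.
Moreover, \emph{$X_e$ is an entire graph}. Indeed, its vertical projection
satisfies $|dF|^2\geq4e^{2w_Q}|dz|^2$, so $F$ is a local isometry from the
complete surface $(\Sigma,|dF|^2)$ to $\R^2$. It is then a covering map, and
hence a diffeomorphism.

The description of the family by Lorentz transformations is taken from
\cite{Man1}. It also tells us which members are congruent.

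\begin{pro}\label{pro:cong}
Let $Q$ be admissible.
\begin{enumerate}
\item If the identity is the only conformal or anticonformal automorphism of
$\Sigma$ that preserves $\operatorname{Re}(Q\,dz^2)$, then the $X_e$ are
pairwise non-congruent.
\item Each $X_e$ is congruent to at most countably many others, unless $Q=c/V^2$
for a constant $c$ and a nonzero polynomial $V$ of degree at most two.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\Gamma$ be the group of isometries of $\Lo^3$ that preserve the time
orientation and the entire graph $f_Q(\Sigma)$. By Remark \ref{re:iso}, $X_e$
and $X_{e'}$ are congruent if and only if the linear part of some element of
$\Gamma$ takes $e$ to $e'$. Through $f_Q$, the group $\Gamma$ acts on $\Sigma$,
and the action is faithful because $f_Q(\Sigma)$ lies in no plane. It preserves
both fundamental forms, and hence the conformal structure and
$\operatorname{Re}(Q\,dz^2)$. This proves the first claim.

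The group $\Gamma$ is closed in the isometry group of $\Lo^3$. So if it is
uncountable, it contains a nontrivial $1$-parameter subgroup. This acts on
$\Sigma$ by M\"obius transformations preserving $Q\,dz^2$. Its generator is
$V\partial_z$, with $V\not\equiv0$ a polynomial of degree at most two, and the
invariance of $Q\,dz^2$ reads $VQ'+2V'Q=0$. Thus $QV^2$ is constant.
\end{proof}

\section{Solution to the Bernstein problem}\label{sec:main}

It remains to prove that there are no other entire minimal graphs. Let
$f=(F,h)$ be a CMC surface with data $(w,Q)$. In this section $\nabla$ and
$\Delta$ refer to the metric $e^{2w}|dz|^2$, and we put
$$a:=|Q|e^{-2w}.$$
Differentiating the last equation of \eqref{struc} gives
$2N_{z\bar z}=e^{2w}(1+a^2)N$. The third coordinate of that same equation gives
$2|W_z|\geq|1-a|\,|h_z|$. With \eqref{hz}, we obtain
\begin{equation}\label{W}
\Delta W=2(1+a^2)W,\qquad |\nabla W|^2\geq(1-a)^2(W^2-1).
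\end{equation}
Next, if $v$ is any local solution of \eqref{gauss} and $E=e^{v-w}$, subtracting
the equations for $v$ and $w$ gives
\begin{equation}\label{E}
\Delta\log E=(E^2+a^2)(1-E^{-2}).
\end{equation}
Where $Q\neq0$, the function $v=\log|Q|-w$ solves \eqref{gauss}; it is the
classical solution attached to the parallel CMC surface. So \emph{\eqref{E} also
holds for $E=a$}, wherever $a>0$.

We now introduce the barrier.

\begin{lem}\label{lem:barrier}
Let $\ep>0$ and $\Phi=\sqrt{1+\ep^2}+\ep W$. If a smooth positive function $E$
satisfies \eqref{E}, then at every point where $E\geq\Phi$ and $E\geq a$,
$$\Delta\log(E/\Phi)\geq(E-1)^2.$$
\end{lem}

\begin{proof}
The identity $(\Phi-\ep W)^2=1+\ep^2$ can be written as
$2\ep W\Phi-\ep^2(W^2-1)=\Phi^2-1$. Using it together with \eqref{W} and
$\ep W\leq\Phi-1$, we get
\begin{align*}
\Phi^2\,\Delta\log\Phi
&\leq 2(1+a^2)\,\ep W\Phi-(1-a)^2\ep^2(W^2-1)\\
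&=(1+a^2)(\Phi^2-1)+2a\,\ep^2(W^2-1)\\
&\leq(1+a^2)(\Phi^2-1)+2a(\Phi-1)^2.
\end{align*}
Divide by $\Phi^2$. At a point where $E\geq\Phi>1$, it follows that
$$\Delta\log\Phi\leq(1+a^2)(1-E^{-2})+2a(1-E^{-1})^2.$$
When this is subtracted from \eqref{E} the terms in $a^2$ cancel, and we are
left with
$$\Delta\log(E/\Phi)\geq(1-E^{-1})^2\big((E+1)^2-2a\big).$$
The last factor is at least $E^2$ when $a\leq E$.
\end{proof}

The function $\Phi$ has a simple meaning for the hyperboloid, where $\Sigma=\D$,
$Q=0$ and $W=(1+|z|^2)/(1-|z|^2)$. There it is the ratio of the Poincar\'e
density of $\D$ to that of the concentric disk of radius $\ep+\sqrt{1+\ep^2}$.

The next lemma contains the global part of the classification.

\begin{lem}\label{lem:key}
Suppose that there are a smooth proper function $\rho:\Sigma\to[0,\infty)$ and a
constant $C>0$ such that
\begin{equation}\label{rho}
|\nabla\rho|^2\leq CW^2,\qquad\Delta\rho\leq CW^2.
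\end{equation}
Then $a\leq1$, and $\tilde w\leq w$ for every solution $\tilde w$ of
\eqref{gauss} on $\Sigma$. The hypothesis holds whenever $f$ is an entire graph.
\end{lem}

\begin{proof}
Fix a solution $\tilde w$ and numbers $\ep>0$ and $R\geq\max\{1,2C/\ep^2\}$, and
let $\chi=1-\rho/R$. Where $\chi>0$, we have by \eqref{rho}
\begin{equation}\label{chi}
-\Delta\log\chi=\frac{\Delta\rho}{R\chi}+\frac{|\nabla\rho|^2}{R^2\chi^2}
\leq\frac{2CW^2}{R\chi^2}\leq\Big(\frac{\ep W}{\chi}\Big)^2.
\end{equation}
We claim that
\begin{equation}\label{claim}
\frac{\chi}{\Phi}\,\max\{e^{\tilde w-w},a\}\leq1
\quad\text{on the compact set }\{\rho\leq R\}.
\end{equation}
Otherwise, the left-hand side attains a maximum greater than $1$ at some point
$z_0$, and $\chi(z_0)>0$. Let $E$ be whichever of the two functions
$e^{\tilde w-w}$, $a$ is larger at $z_0$ (either one if they agree). Near $z_0$,
the function $E$ is smooth and positive and satisfies \eqref{E}, and
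$\chi E/\Phi$ has a local maximum at $z_0$. At this point $E\geq a$ and
$E>\Phi/\chi\geq\Phi$, and also
$$E-1>\frac{\Phi-1}{\chi}>\frac{\ep W}{\chi}.$$
So Lemma \ref{lem:barrier} and \eqref{chi} give, at $z_0$,
$$0\geq\Delta\log\frac{\chi E}{\Phi}\geq(E-1)^2-\Big(\frac{\ep W}{\chi}\Big)^2>0.$$
This contradiction proves \eqref{claim}. At any fixed point, let first
$R\to\infty$ and then $\ep\to0$. We obtain $\max\{e^{\tilde w-w},a\}\leq1$, as
required.

Finally, if $f$ is an entire graph, then $\rho=\sqrt{1+|F|^2}$ is proper. The
function $\sqrt{1+|x|^2}$ on $\R^2$ has gradient of length at most $1$ and
Hessian at most the identity. By \eqref{eigen} and \eqref{struc},
$$|\nabla F_1|^2+|\nabla F_2|^2=4(1+W^2)\leq8W^2,\qquad
|\Delta F|=4\sqrt{W^2-1}\leq4W^2.$$
The chain rule now gives \eqref{rho} with $C=12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The families were constructed in Section \ref{sec:setup}, and Proposition
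\ref{pro:cong} gives their generic non-congruence. Let $X:\Sigma\to\Nil$ be any
conformally parametrized entire minimal graph, with Abresch--Rosenberg
differential $Q\,dz^2$. By Lemma \ref{lem:dual}, its dual $f$ is an entire CMC
graph with data $(w,Q)$ for some solution $w$ of \eqref{gauss}. In particular,
$Q$ is admissible, by Lemma \ref{lem:exist}.

Both $f$ and $f_Q$ are entire graphs, so Lemma \ref{lem:key} gives $w_Q\leq w$
and $w\leq w_Q$. By Bonnet's theorem, $f=Lf_Q$ up to a translation, for some
$L\in SO^+(2,1)$. Put $e=L^{-1}e_3$. Then $LL_e^{-1}$ fixes $e_3$, and by Remark
\ref{re:iso} the graph $X$ is congruent to $X_e$.
\end{proof}

\section{Further results: $H=1/2$ graphs in $\Hy^2\times\R$}\label{sec:further}

The results of this section are known. We include them because they now follow
in a few lines. The first is the case of surfaces with nonzero mean curvature in
the completeness and convexity theorems of \cite{ChYa,Tre}, together with the
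characterization of entire graphs in \cite{FeMi2}.

\begin{cor}\label{cor:complete}
A CMC surface in $\Lo^3$ is an entire graph if and only if it is complete, and
in that case its principal curvatures lie in $[0,1]$. A minimal local graph in
$\Nil$ is entire if and only if $\lambda u^2|dz|^2$ is complete.
\end{cor}

\begin{proof}
Complete surfaces are entire by the covering argument of Section
\ref{sec:setup}. For an entire graph, Lemma \ref{lem:key} gives $w\geq w_Q$ and
$a\leq1$, and by \eqref{struc} the principal curvatures are $(1\pm a)/2$. The
last statement follows from Lemma \ref{lem:dual}.
\end{proof}

By Daniel's correspondence \cite{Dan}, conformal $H=1/2$ immersions
$\Sigma\to\Hy^2\times\R$ and conformal minimal immersions $\Sigma\to\Nil$ come
in \emph{sister} pairs, which have the same metric $\lambda|dz|^2$ and the same
angle function $u$. One implication below is from \cite{FeMi2}. The other was
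obtained by Daniel and Hauswirth \cite{DaHa} from their theorem that complete
minimal local graphs in $\Nil$ are entire, which we do not need.

\begin{pro}
An $H=1/2$ immersion $\psi:\Sigma\to\Hy^2\times\R$ with $u>0$ is an entire graph
if and only if its sister in $\Nil$ is an entire graph.
\end{pro}

\begin{proof}
If the sister is entire, then $\lambda u^2|dz|^2$ is complete. The projection of
$\psi$ to $\Hy^2$ induces a metric at least as large as this one, so it is a
covering map and hence a diffeomorphism.

Conversely, let $\psi$ be entire, and let $\delta$ be the distance in $\Hy^2$ to
a fixed point. On $\Hy^2\times\R$, the function $\log\cosh\delta$ has gradient
of length at most $1$ and Hessian at most the metric. Its pull-back $\rho$ by
$\psi$ is proper. With respect to $\lambda|dz|^2$, it has gradient of length at
most $1$ and Laplacian at most $2+2H=3$. For the dual $f$ of the sister of
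$\psi$ we have $\lambda=4W^2e^{2w}$, so \eqref{rho} holds with $C=12$. Lemma
\ref{lem:key} gives $w\geq w_Q$. Thus $\lambda u^2|dz|^2$ is complete, and the
sister is entire by Corollary \ref{cor:complete}.
\end{proof}

\end{document}
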